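# Promotion of standard Young tableaux is computationally universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schützenberger's promotion has order dividing n on rectangular tableaux with n boxes. We prove that adding a fixed number of boxes to a rectangle of fixed height can make its orbit problem PSPACE-complete. On these shapes promotion has exponentially long orbits and doubly exponential order. More generally, promotion simulates every one-dimensional reversible partitioned cellular automaton on a bounded tape, with linear overhead. Toric promotion, permutoric promotion and rowmotion inherit the hardness.

## 1. Introduction

Let λ be a partition of n. The toggle τ_i acts on SYT(λ) by swapping the entries i and i+1 unless they occupy adjacent cells. *Promotion* is Pro = τ_{n−1}⋯τ_1. Describing the orbits of promotion and its relatives is a central problem of dynamical algebraic combinatorics.

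### Previous results

On rectangles Pro^n is the identity, and on staircases Pro^{2n} is the identity (Schützenberger; Edelman–Greene [EG]; see Haiman [H]). Rhoades [R] found the orbit structure for rectangles, and Catania–Kendrick–Russell–Tymoczko [CKRT] compute individual orbit lengths there. Pierson [P] describes orbit lengths for two-row and certain near-hook tableaux. Stanley's survey [St] calls the general cycle structure "mysterious". Chaotic behaviour has been studied for jeu de taquin on infinite tableaux [He].

The same toggles act on labelings of a graph by ℤ/nℤ. *Toric promotion* is τ_n⋯τ_1, and *permutoric promotion* is the product of these n toggles in any chosen order. The orbits of toric promotion are known for forests [D], cycles [ADS] and certain bridge sums [Se]. Defant, Madhukara and Thomas [DMT] determined the orbits of permutoric promotion on paths and asked about other graphs.

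Several other reversible systems are PSPACE-complete [LMT, DHHL]. I know of no earlier hardness result for the orbit problem of promotion or rowmotion, and no exponential lower bound for promotion orbits of standard Young tableaux.

### New results

For a partition μ with at most k parts, write μ+r^k = (μ_1+r, …, μ_k+r).

**Theorem 1.** There are a fixed integer k and a fixed partition μ with the following properties.

- **(a)** It is PSPACE-complete to decide whether two given standard tableaux of shape μ+r^k, with r arbitrary, lie in the same promotion orbit.
- **(b)** For every large r there is a positive integer D_r = O(r²) such that each of D_r, 2D_r, …, (2^r−1)D_r is the size of a promotion orbit on SYT(μ+r^k).

With n = |μ|+kr there are at most k^n tableaux. So (b) shows that the largest orbit has size 2^{Θ(n)} and that promotion has order 2^{2^{Θ(n)}}. By (a), there is no efficient general description of promotion orbits unless P = PSPACE.

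Theorem 1 follows from a simulation theorem. A *reversible partitioned cellular automaton* [MH] is given by a finite set X = X_0×X_1×X_2 and a bijection g = (g_0,g_1,g_2) of X. Each X_j has a blank element, and g fixes the blank triple. The automaton acts on configurations C: ℤ → X by the bijection

(ΓC)(s) = ( g_0(C(s−1)), g_1(C(s)), g_2(C(s+1)) ).

Say that C has *width r* if, for every t ∈ ℤ, the configuration Γ^tC is blank outside [0, r+1] and its middle component is nonblank exactly on [1, r].

**Theorem 2.** For every such automaton there are k and μ with the following property. For all large r there are a positive integer t_r = O(r) and a map T, computable in time polynomial in r, from configurations of width r to SYT(μ+r^k), such that

Pro^u T(C) = T(C′) ⇔ u = t·t_r and C′ = Γ^tC for some t ∈ ℤ.

**Corollary 3.**

- **(a)** There are graphs H_r with O(r) vertices on which every permutoric promotion operator, including toric promotion, has orbits of all the sizes in Theorem 1(b). For any polynomial-time choice of toggle orders, the orbit problem on these graphs is PSPACE-complete.
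- **(b)** The orbit problem for rowmotion on order ideals of finite posets is PSPACE-complete.

The constant k is large and is not optimized. The graphs H_r contain cycles, so the question of [DMT] about trees remains open.

Section 2 embeds a simple recurrence on infinite words into promotion. Section 3 interprets the recurrence as a router joined to delay lines. Sections 4 and 5 make the router evaluate circuits, and Sections 6 and 7 deduce Theorem 1 and Corollary 3. The use of moving tokens was suggested by the stones and coins of [DMT].

## 2. From words to tableaux

Write sh(u) for the RSK shape of a word u. Suppose that κ and κ′ both lie strictly between partitions ν ⊂ λ with |λ/ν| = 2. These four shapes obey the *local rule* if κ ≠ κ′ whenever the two boxes of λ/ν are not adjacent.

We use the following standard facts; see [F].

- **(F1)** (Greene.) sh(u)_1+⋯+sh(u)_p is the largest total length of p disjoint weakly increasing subsequences of u.
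- **(F2)** Every word is Knuth equivalent to the row word of its insertion tableau, read from the bottom row up. The maximum over prefixes of #a − #(a+1) is a Knuth invariant.
- **(F3)** For letters a and b, the shapes sh(u), sh(au), sh(ub), sh(aub) obey the local rule. This restates the fact that deleting the first letter acts on the recording tableau by a jeu de taquin slide.

Let u be a word on [d] and let α ∈ ℤ^d. The *path* of u from α adds the unit vector e_a for each letter a. It *touches wall a* when its coordinates a and a+1 are equal.

**Lemma 4.** Suppose the path of u from α consists of weakly increasing vectors and ends at β.

- (a) sh(u)_1 ≤ β_d − α_1 and sh(u)_d ≥ β_1 − α_d.
- (b) If u splits into d² factors, during each of which the path touches every wall, then sh(u)_p = β_{d+1−p} − α_p for all p.

*Proof.* We first show that

sh(u)_1+⋯+sh(u)_p ≤ (β_{d−p+1}+⋯+β_d) − (α_1+⋯+α_p).  (1)

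By (F2) we may assume that u is a row word. Let γ be the position of the path just before the top p rows are read. Then γ_a = α_a for a ≤ p.

Within a row, every a precedes every a+1. So coordinate a after the row is at most coordinate a+1 before it. Hence β_a ≤ γ_{a+p} for a ≤ d−p. The left side of (1) equals Σβ_a − Σγ_a, so (1) follows. Equality holds for p = d, and the cases p = 1 and p = d−1 give (a).

For (b), use p pointers, initially at 1, …, p. As u is read, each pointer collects the occurrences of the letter at which it points. Move pointer p up to d, then pointer p−1 up to d−1, and so on. Make each move from a to a+1 at a moment when the path touches wall a. There are at most d² moves, so this is possible. The collected subsequences are disjoint and weakly increasing, and their total length telescopes to the right side of (1). Now apply (F1). ∎

Partition [k] into intervals and distinguish one of them, W. Let σ be the permutation that reverses the order of the intervals and keeps the order within each:

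σ(a) = a + k + 1 − min I − max I for a in the interval I.

Fix K and n ≥ 6k²K. Call a word w: ℤ → [k] *admissible* if it satisfies the following two conditions.

- **(A1)** For each a < k, the occurrences of a and a+1 alternate. Every factor of length K contains every letter.
- **(A2)** If w_t ∉ W, then w_{t+n} = σ(w_t). If w_t ∈ W, then w_{t+n} = σ(w_{t′}), where t′ is the last position before t holding a letter of W.

By (A1) there is a path G: ℤ → ℤ^k with G(t) − G(t−1) = e_{w_t} such that each difference G_{a+1} − G_a takes exactly the values 0 and 1. It touches every wall in any K steps.

For I ≠ W put t_I = t. Let t_W be one less than the last position ≤ t that holds a letter of W. By (A2),

G_{σ(a)}(t+n) = G_a(t_I) + c_I for a ∈ I,  (2)

with a constant that does not depend on t. The constant is the same for all a ∈ I, because G_{a+1} − G_a and G_{σ(a)+1} − G_{σ(a)} both have range {0,1}.

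**Proposition 5.** There is an injection w ↦ T(w) from admissible words to standard tableaux with n boxes that takes the shift (w_t) ↦ (w_{t+1}) to promotion. Row p ∈ I of T(w) has length c_I, except that row max W has length c_W − 1. The tableau is computable in polynomial time from the letters w_t with |t| ≤ n+K.

*Proof.* For i ≤ j ≤ i+n we define three vectors in ℤ^k, intended for short, medium and long windows. The first two are

S(i,j) = sh(w_{i+1}⋯w_j),  M(i,j)_p = G_{k+1−p}(j) − G_p(i).

For the third, let γ^I(i,j) be the shape, padded to |I| parts, of the subword of letters from I in the positions (j−n)_I < t ≤ i. Put

L(i,j)_p = c_I − γ^I(i,j)_{max I+1−p} for p ∈ I.

Suppose that n/3 ≤ j−i ≤ 2n/3. Lemma 4(b) gives S = M. Applying it to each subword, and using (2) and σ(min I + max I − p) = k+1−p, gives L = M.

For all i and j, the vector L is weakly decreasing within each interval. The same computation with Lemma 4(a) gives

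L_{max I} ≥ M_{max I} and L_{min I} ≤ M_{min I}.

Since M is weakly decreasing, so is L.

Increasing j by one deletes the first letter of exactly one subword. Decreasing i by one deletes the last letter of exactly one subword. Either operation adds one box to L. In particular, L is a partition whenever j−i ≥ n/3.

Define Λ = S for j−i ≤ 2n/3 and Λ = L for j−i ≥ n/3. We claim that

Λ(i+1,j−1), Λ(i,j−1), Λ(i+1,j), Λ(i,j)

always obey the local rule. These four shapes are all values of S or all values of L. For S the claim is (F3). For L, if the two deletions affect different intervals, the middle shapes differ. If they affect the same interval, apply (F3) to γ^I; rotation by 180° preserves adjacency of boxes.

We have Λ(i,i) = ∅, and Λ(i,i+n) is the stated shape for every i. So the chain Λ(i,i) ⊂ ⋯ ⊂ Λ(i,i+n) is a standard tableau T_i. The local rule says that applying τ_1, …, τ_{n−1} in turn changes T_i into T_{i+1}. Put T(w) = T_0.

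Finally, T_0 determines every T_i. In the medium range, the box Λ(i,j)/Λ(i,j−1) lies in row k+1−w_j. Hence T_0 determines w. ∎

The array Λ is a growth diagram in Fomin's sense. Periodic words were used earlier to construct rectangular orbits by Purbhoo and Rhee [PR].

## 3. A router with prescribed delays

Let m be even. Call the elements of [m] *ports*, and call c̄ = m+1−c the *partner* of c.

**Lemma 6.** Let ℓ_1, …, ℓ_m > m be integers and let k = 2Σℓ_c. There is an interval partition of [k], with W = [m], such that the sequences

σ(c̄), σ²(c̄), …, σ^{2ℓ_c}(c̄) = c  (*lane c*)

partition [k]. Moreover, any two consecutive letters a and a+1 satisfy one of the following.

1. They lie in one lane, two steps apart.
2. They lie in the lanes of two consecutive ports, each within m+1 steps of an end of its lane.
3. They lie in one lane, within m+1 steps of opposite ends.

Here the ends of lane c are steps 0 and 2ℓ_c.

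*Proof.* We use a two-layer diagram, as in the meanders of [DK]. Arrange points on a line in consecutive segments

B_m, Z_m, B_{m−1}, Z_{m−1}, …, B_1, Z_1,

where |B_j| = j and the sizes |Z_j| = d_j ≥ 1 are chosen below. Put B_0 = ∅ and V_j = B_j ∪ Z_j ∪ B_{j−1}. Partition the points into intervals in two ways:

- upper layer: B_m, Z_m, V_{m−1}, Z_{m−2}, V_{m−3}, …
- lower layer: V_m, Z_{m−1}, V_{m−2}, Z_{m−3}, …

Let k be twice the number of points. Represent point p by the letter p in the upper layer and by the letter k+1−p in the lower layer. This gives an interval partition of [k] whose first interval is W. The map σ reflects a point within its interval and then changes layer.

The letter σ(c̄) is point c of B_m in the lower layer. Reflection in V_j maps the first j−1 points of B_j onto B_{j−1}. So the trajectory passes through B_m, B_{m−1}, … until it reaches the last point of some B_j. This matches the ports c bijectively with the indices j, independently of the d_j.

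Number that last point 0, and number the points of Z_j as 1, …, d, where d = d_j. Reflection in V_j acts on these points by i ↦ d−i, and reflection in Z_j acts by i ↦ d+1−i. The trajectory therefore continues

0, d, 1, d−1, …, d, 0,

which takes 2d+1 steps. It then retraces its route and reaches the letter c. Its total length is 2(m−j+1+d_j), and we choose d_j to make this 2ℓ_c. Every letter lies on exactly one of these trajectories.

Consecutive letters are either consecutive points in one layer or the two copies of the last point. Consecutive points among 0, …, d give case 1. Consecutive points of a segment B_j give case 2, as do the last point of Z_j and the first point of B_{j−1}. The two copies of the last point give case 3. ∎

Fix N > 0, and consider tokens that arrive at ports at distinct real times and obey the following rule.

> **Router rule.** Suppose a token arrives at time t and the previous arrival was at port c̄. The token then travels along lane c. It writes the letter σ^s(c̄) at time t + sN/2 for 1 ≤ s ≤ 2ℓ_c, and so arrives at port c at time t + ℓ_cN.

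Suppose the writing times are distinct and form a discrete set invariant under translation by N/2. Then the letters, read in time order, satisfy (A2), where n is the number of letters written per time N/2.

## 4. Computing with comparisons

We consider acyclic circuits whose wires carry tokens with distinct real values.

A *comparator* has inputs x, y, z, promised to satisfy z > max(x,y). Its outputs are

(x̄, ȳ, ō) = (y, z, x) if x < y,  (x̄, ȳ, ō) = (z, x, y) if y < x.  (3)

A *repeater* has one input z and one output ō = z. A *source* supplies a token of fixed value. A *sink* absorbs a token, which must be the same token for every input to the circuit.

A *bit* is an ordered pair of wires carrying two prescribed tokens. It equals 0 if the first wire carries the smaller token, and 1 otherwise.

Suppose that x, y < z_1 < z_2. Pass the wires x and y through two successive comparators with third inputs z_1 and z_2. The two wires then carry z_1 and z_2, in the relative order that x and y had. The tokens min(x,y) and max(x,y) leave on the two ō outputs. Call this a *transfer*.

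**Lemma 7.** Every permutation of the bit strings of a given length is computed by a circuit of comparators, sources and sinks. The source values need only exceed the input values and be in a prescribed relative order.

*Proof.* Give each new source a larger value than all earlier ones. Create three register wires R_1 < R_2 < R_3 from new sources. Transfers provide two operations.

- *Load a bit into (R_i, R_j)*, assuming R_i < R_j. Use the registers as z_1 and z_2. This swaps their contents exactly when the bit is 1. The tokens of the old bit leave in sorted order and go to sinks.
- *Read (R_i, R_j).* Use the registers as x and y, and two new sources as z_1 and z_2. This produces the bit [R_i > R_j] and returns the two register tokens in sorted order.

Given bits u and v, load u into (R_1,R_2) and then v into (R_2,R_3). Then read (R_1,R_3), (R_1,R_2) and (R_2,R_3), in that order.

| u, v | ranks in the registers after loading | bits read |
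|---|---|---|
| 0, 0 | 1 2 3 | 0, 0, 0 |
| 0, 1 | 1 3 2 | 0, 0, 1 |
| 1, 0 | 2 1 3 | 0, 1, 0 |
| 1, 1 | 2 3 1 | 1, 0, 1 |

The registers always end sorted, so they can go to sinks. We have built the switch gate (u,v) ↦ (u∧v, u∧¬v, v) of Fredkin and Toffoli [FT]. Reversing the sequence and interchanging loads with reads gives its inverse.

Now apply switch gates to (u,v) and (u′,v), interchange the bits u∧v and u′∧v, and apply the inverse gates. This swaps u and u′ exactly when v = 1. Negating a bit just interchanges its two wires.

With these gates and constant auxiliary bits, we can compute any conjunction of literals, negate a further bit when the conjunction holds, and then undo the computation. For the conditional negation, keep the target bit together with its complement and apply a controlled swap. Such a pair is produced from a bit u by loading u into (R_1,R_3) and reading (R_1,R_2), (R_1,R_3), (R_2,R_3). That gives three copies of u, reversibly. Controlled swaps acting on constant pairs (0,1) make further copies and complements.

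To avoid converting between encodings, we represent every logical bit u throughout by the two bits (u, ¬u), and the lemma is to be read in this encoding. Conditional negation is then a single controlled swap. This realizes the transposition of any two adjacent vertices of the cube, and these transpositions generate the symmetric group. The auxiliary bits are restored to constants, so they come from sources and go to sinks. ∎

## 5. Proof of Theorem 2

The parameters are chosen in this order: the circuit, a large integer h, and a much larger odd integer q. All three depend only on the automaton. Put

Q = q²+1,  N = q + 2Qρ,  A_j = h(1+2qρ) − 2jρ for j = 0, 1, 2.

Only the integer ρ will grow with r. Direct expansion gives

(hq − j)N + h + jq = QA_j.  (4)

### Step 1. A closed circuit

Encode each X_j by bits as in Lemma 7, extending g by the identity on unused strings. Take a circuit computing g, with input values in (0, 1/2) and source values less than h.

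To each output bit of X_j append 2j+1 further transfers onto new pairs of sources. For i = 0, …, 2j, the i-th pair has values in (h + iq/2, h + iq/2 + 1/2). The last pair has the values of the corresponding input bit, increased by h+jq. Choose all source values distinct modulo 1/2.

For large q, the values that can appear on any one wire lie in an interval of length less than q.

Place a repeater at every input and every source. Then close the circuit with two kinds of wires.

- A *feedback wire of type j* joins an output wire of X_j to the repeater at the corresponding input. We regard it as lowering values by h+jq.
- The token from a given source reaches a fixed sink, either in the same evaluation or after crossing one feedback wire. This matches sources with sinks. A *return wire* joins each sink to the repeater of its source.

Every wire now joins a gate output to a gate input, and every directed cycle passes through a repeater.

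### Step 2. Ports and their cyclic order

Give each gate a port for each input and one extra port o. The partners of the ports x, y, o represent the outputs x̄, ȳ, ō. The port z̄ represents no output.

Add as many pairs of *spacer* ports as there are pairs so far. Number all ports 1, …, m so that partners sum to m+1 and the ports 2, 4, …, m/2 and their partners are the spacers. Of any two consecutive ports, at least one is then a spacer.

Independently of this numbering, group the ports into ordered *blocks*.

- Each comparator gives the block (o, {x,y}, z), in which x and y may come in either order. Each repeater gives the block (o, z).
- For each wire from an output port b to an input port c, require c̄ to come immediately before b. These requirements form chains (z̄, …, ō), and each chain is a block. They form no cycle, since that would be a directed cycle avoiding all repeaters.
- Each spacer is a block by itself.

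Arrange the blocks in any cyclic order, and suppose that arrivals repeat in that order. The router rule then acts as follows.

- In a comparator block, the earlier of the tokens at x and y goes to ō. The later one goes to the partner of the earlier port. The token at z goes to the partner of the later port. This is exactly (3), with earlier meaning smaller.
- In a repeater block, the token at z goes to ō.
- The token at an output port goes to the input port at the other end of its wire.
- The token at the first port of a block goes to the partner of the last port of the previous block. That partner is again the first port of a block.

Call the first ports of blocks, and the lanes leading to them, *idle*. The idle lanes form disjoint cycles. Declare one lane of each cycle a return lane. Give each cycle a fixed value in (0, 1/2), distinct modulo 1/2 from those of the other cycles and of the sources.

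### Step 3. Delays

Let the input ports of each gate form one *station*, and let every other port be a station by itself. Each lane runs from a fixed station to a fixed station. Idle lanes use only idle stations. Every other lane joins two distinct non-idle stations.

Number the stations 1, 2, … in cyclic order, and let β_S be m+10 times the number of S. Choose integers α_S ∈ [1,h] that increase along every lane other than the feedback and return lanes. This is possible for large h. Put P_S = α_S q + β_S.

For a lane c from S to S′, set

ℓ_c = P_{S′} − P_S + δ_c,

where δ_c is defined as follows.

- On a feedback lane of type j, δ_c = hq − j.
- On a return lane whose token has crossed a feedback lane of type j, δ_c = Q − (hq − j).
- On any other return lane, δ_c = Q.
- On all remaining lanes, δ_c = 0.

For large q, every ℓ_c exceeds m. The delays around the complete loop of any token sum to Q. Lemma 6 now provides k, σ and W, none of which depends on ρ.

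### Step 4. A solution of the router rule

Let (ξ_i)_{i∈ℤ} be any sequence in X satisfying

(ξ_{i+A_j})_j = g_j(ξ_i) for j = 0, 1, 2.  (5)

In *round i*, evaluate the circuit on ξ_i. If a port in station S carries the value v in this round, schedule an arrival at that port at time

iQ + P_S N + v.  (6)

We have P_S N ≡ β_S q − α_S (mod Q) and 0 < v < h+2q+1. So the time (6) is within 3q of β_S q modulo Q. For large q the stations are therefore visited in the prescribed cyclic order. Within a station, the arrivals are ordered by value. By Step 2, the router sends every token along the intended lane.

The travel times also agree with (6):

- A lane with δ_c = 0 preserves the round and the value.
- By (4), a feedback lane of type j lowers the value by h+jq and leads from round i to round i+A_j. This matches (5).
- A complete loop takes time QN. So a token returns to its source N rounds later with its original value, and likewise on an idle cycle.

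Hence (6) solves the router rule.

Consider a source or idle cycle with value v and initial station S. Its tokens write letters at the times

iQ + P_S N + v + sN/2, with i ∈ ℤ and 0 ≤ s < 2Q.

Since gcd(N, 2Q) = 1, these times run through v + ½ℤ exactly once. Thus all writing times are distinct. They form a set that is invariant under translation by 1/2 and independent of ξ.

Reading the letters in time order, with w_1 the first letter after time 0, gives a word w satisfying (A2). Every lane is used once per round, so k letters are written per time Q, and n = kN/(2Q).

### Step 5. Admissibility and shape

Since N/2 ≡ q/2 (mod Q), each step along a lane adds q/2 to the time modulo Q. So for each letter a there is a closed interval J_a of length less than q such that a occurs exactly once in each translate J_a + uQ, and nowhere else. We take J_a to be the smallest interval allowing all the values its lane can carry. It is independent of ρ and ξ, and it is a single point if the lane is idle.

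We claim that J_a and J_{a+1} are disjoint modulo Q. If both letters lie in idle lanes, this holds because writing times are distinct. Otherwise we use the cases of Lemma 6.

- In case 1, the two intervals differ by a translation by q.
- In case 2, one lane belongs to a spacer and is idle, and the other is not idle. The two letters are therefore within m+1 steps of distinct stations. The same holds in case 3. A letter within m+1 steps of S is written within (m+7)q/2 of β_S q modulo Q. For distinct stations, these centres are at least (m+10)q apart.

This proves the claim. It follows that a and a+1 alternate, and (A1) holds with K = 2k. For large ρ, Proposition 5 gives a tableau T(w).

To find its shape, translate the intervals by multiples of Q so that J_{a+1} < J_a < J_{a+1}+Q. We may take G_a(t) to be the index u of the latest occurrence of a.

The u-th occurrence of a gives rise to an occurrence of σ(a). If a ∉ W, this happens after time N/2 = q/2 + ρQ. If a ∈ W, it happens that long after the next arrival, which is at a fixed station. In both cases the new occurrence has index u+ρ plus a constant independent of ρ and ξ. By (2), c_I − ρ is such a constant too.

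So T(w) has shape ν+ρ^k for a fixed weakly decreasing integer vector ν. Put r = ρ+ν_k and μ_p = ν_p − ν_k. The shape is then μ+r^k.

### Step 6. Inserting the automaton

Put A = A_1, so that A_j = A + 2ρ(1−j). Since gcd(A, 2ρ) divides h, the order of 2ρ in ℤ/Aℤ is at least A/h. This exceeds r+4 for large r.

Given a configuration C of width r, we may therefore define

ξ_{tA+2ρs} = (Γ^tC)(s) for t ∈ ℤ and −1 ≤ s ≤ r+2,

with all other ξ_i blank. Equation (5) is then the defining equation of Γ. Let T(C) be the resulting tableau, and put t_r = kA.

Replacing C by ΓC shifts ξ by A rounds, and so shifts w by kA letters. Hence T(ΓC) = Pro^{t_r} T(C).

Conversely, suppose that Pro^u T(C) = T(C′). By Proposition 5, the word of C′ is the word of C shifted by u. An idle letter occupies the same single residue class modulo k in both words, so k divides u. The word determines the arrival times and hence ξ. Therefore ξ′_i = ξ_{i+u/k} for all i.

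In both sequences, the middle component is nonblank exactly on the residues 2ρ, 4ρ, …, 2rρ modulo A. No nonzero translation preserves this set, because it has exactly one element whose predecessor under the step 2ρ lies outside it. So u/k = tA for some integer t, and C′ = Γ^tC.

Finally, T(C) depends only on rounds i with |i| = O(r), and hence only on Γ^tC with |t| = O(r). It is therefore computable in polynomial time. ∎

## 6. Proof of Theorem 1

A *head machine* has finitely many states, each marked left-moving or right-moving, and a finite alphabet containing a wall symbol #. A step applies a fixed bijection to the pair (state, scanned symbol), and then moves the head in the direction of the new state. At a wall, the bijection keeps the symbol # and reverses the direction.

A head machine is a partitioned automaton. Take X_1 to be the alphabet, with blank #. Take X_0 and X_2 to be the right-moving and left-moving states, each with a blank added. Let g apply the bijection to triples containing exactly one state and fix all other triples.

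Consider the configurations with non-wall symbols exactly on [1,r] and one head, either on the tape or just arriving at a wall. They form a finite invariant set, so they have width r.

Two head machines can be combined by taking disjoint state sets and extending each bijection by the identity on the other machine's non-wall symbols. By Theorem 2, it therefore suffices to give one machine for each part of Theorem 1.

**Part (a).** The problem is in PSPACE: apply promotion until the target or the initial tableau appears. For hardness we use the Euler tour method of Sipser [Si] and Lange–McKenzie–Tapp [LMT].

Take a deterministic Turing machine that decides a PSPACE-complete language within the r cells of its padded input. We may assume the following.

- Each non-halting state either rewrites without moving, or moves in a fixed direction into a fixed state regardless of the symbol.
- The first step is a move.
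- All accepting runs on r cells end with the same known move into the same halting configuration.

Form the undirected graph of configurations on r cells, with an edge for each step. Keep a dangling half-edge wherever a forward or backward move would leave the tape. The half-edges at a configuration can then be listed from its state and scanned symbol alone. Fix a cyclic order on each such list.

The *tour* crosses an edge and leaves by the next half-edge in cyclic order, bouncing back along dangling half-edges. Between two move half-edges it stays at one cell. Its effect there is the first-return map of a permutation of a finite set, and so is a bijection on pairs (move half-edge, symbol). Thus the tour is a head machine whose states are the move instructions, each taken forwards or backwards.

Every configuration has at most one successor. So the component of the accepting configuration is a tree, consisting exactly of the configurations that lead to acceptance. The tour of a tree crosses every edge in both directions. Hence the first move and the accepting move lie on the same tour if and only if the input is accepted. Theorem 2 turns these two head-machine configurations into the required tableaux.

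**Part (b).** We build a counter modulo p, for any 1 ≤ p < 2^r. Cell i holds the binary digits x_i and p_i, least significant first, and an empty scratch slot. Initially x = 0. The head holds a phase in {1,2,3}, a bit e = 1 and a flag f = 0. Each phase is one round trip.

- Going right, store e in the scratch slot and replace e by e ∧ test. In phases 1, 2 and 3 the tests are x_i = 1, x_i = p_i and x_i = 0, respectively.
- At the right wall, add e to f modulo 2 in phases 2 and 3. Turn around.
- Going left, undo the first operation. Then, modulo 2, add e to x_i in phase 1, or add f·p_i to x_i in phase 2.
- At the left wall, advance the phase cyclically and turn around.

These rules are injective where they are defined, so they extend to a head machine.

Phase 1 increments x. If now x = p, phase 2 sets the flag and resets x to 0. Phase 3 clears the flag, since the flag is set exactly when x = 0. Thus x increases by 1 modulo p every 6(r+1) steps, and the period is exactly 6(r+1)p.

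By Theorem 2, the corresponding promotion orbit has size 6(r+1)t_r·p. Take D_r = 6(r+1)t_r. ∎

## 7. Proof of Corollary 3

Both problems are in PSPACE. For hardness we need an effective form of the usual source-to-sink conjugation; compare [DMT, §2].

Suppose involutions are indexed by the vertices of a graph and commute when the vertices are not adjacent. A *height function* is an integer function η that changes by ±1 along every edge. Let c_η be the product that applies the involutions in increasing order of η. Raising a local minimum of η by 2 conjugates c_η by the involution at that vertex.

Given another height function η′, add a constant on each component so that η′−η is even and nonnegative. Among the vertices where η < η′, one with the least η is a local minimum. Raising such vertices repeatedly conjugates c_η to c_{η′} by an explicit word of polynomial length.

**(a)** Let λ = μ+r^k have n cells. Form H_r by joining adjacent cells and adding one vertex adjacent to all of them. Label the new vertex n+1 and label the cells by a standard tableau.

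On these labelings τ_n and τ_{n+1} act trivially, and the other toggles act as on SYT(λ). So any permutoric promotion operator restricts to a product of τ_1, …, τ_{n−1} in some order. This product is c_η for a height function on a path, and is therefore efficiently conjugate to Pro. Apply Theorem 1.

**(b)** Dilks, Striker and Vorland [DSV] identify the increasing labelings of λ by [n] with the order ideals of an explicit poset of pairs (u,v), where u is a cell and v is a label. Its covers have the forms (u,v+1) ⋖ (u,v) and (u,v) ⋖ (u′,v+1), where u′ covers u. On standard tableaux, toggling all pairs with a given v acts as τ_v.

So promotion is the restriction of c_η for η(u,v) = v. The function 2(row(u)+column(u)) − v is a rank function on this poset, and rowmotion is the product of the toggles in decreasing order of rank [CF]. Hence rowmotion is efficiently conjugate to c_η. Apply Theorem 1(a). ∎
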